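# Exact solution of an infinite-parameter family of exclusion processes with long jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alimohammadi, Karimipour and Khorrami solved a family of nearest-neighbour exclusion processes in which a parameter $\lambda$ interpolates between pushing and blocking. For each $0<\lambda<1$ we find all continuous-time processes that have the same Bethe eigenfunctions and additive energies. The jump law of an isolated particle can be any mixture of geometric laws with ratios at most $(1-\lambda)/\lambda$ to the right and $\lambda/(1-\lambda)$ to the left, and nothing else. We give the dynamics explicitly and solve the master equation for every finite initial configuration. Power-law jumps in both directions are possible precisely at $\lambda=1/2$. There, for symmetric jumps, we express the generating function of the current from a step as a Fredholm determinant. For Lévy index $1<\alpha\le2$, its large deviations are governed by the polylogarithm of order $2-1/\alpha$.

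## 1 Introduction

Exclusion processes on a line are standard models of transport far from equilibrium. When the particles make long jumps the transport becomes anomalous, and most of what is known comes from hydrodynamic limits and fluctuation theory [1]. Solvable examples are scarce. The Haldane–Shastry and Inozemtsev chains [2] can be read as symmetric exclusion processes, but only with the special jump rates $d^{-2}$ and $\sinh^{-2}(cd)$.

Our starting point is the approach of Schütz [3], in which a free master equation is supplemented by a boundary condition. For particles on sites $X_1<\dots<X_N$ we use the coordinates $x_i=X_i-i$, so that the physical region is $W_N=\{x_1\le\dots\le x_N\}$. The particles with $x_i=m$ form the cluster between two consecutive vacancies, which we call cell $m$. If an isolated particle jumps a distance $d$ with rate $p(d)$, the free equation is

$$\partial_tP(x,t)=\sum_{i=1}^N\sum_{d\ne0}p(d)\,[P(x-de_i,t)-P(x,t)].\tag{1}$$

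Alimohammadi, Karimipour and Khorrami [4] took $p(d)=\delta_{d,1}$ and imposed, on each pair of adjacent arguments, a condition which in our coordinates reads

$$P(m+1,m)=\lambda P(m+1,m+1)+\mu P(m,m),\qquad\mu=1-\lambda.\tag{2}$$

They found that a particle then pushes $n$ neighbours with rate

$$r_n=(1+q+\dots+q^n)^{-1},\qquad q=\lambda/\mu,\tag{3}$$

and solved the model by the Bethe ansatz. Throughout this paper $0<\lambda<1$.

Steps to the left were added in [5], and Lee [6] proved the corresponding integral formulas by the method of Tracy and Widom [7]. The model was later embedded in the $q$-Hahn family [8–10] and in the stochastic higher spin vertex models [11]. The earlier work closest to ours is that of Borodin and Petrov [12]. They derived from the vertex models a continuous-time process in which one particle at a time makes a long jump with an exponential tail.

Here we determine every $p$ for which this Bethe ansatz solves a Markov process. Call $p$ *admissible* if, for $d\ge1$,

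$$p(\pm d)=\int(1-s)s^{d-1}\,\nu_\pm(ds),\tag{4}$$

where $\nu_\pm$ are finite positive measures on $[0,1)$, with $\nu_+$ carried by $s\le1/q$ and $\nu_-$ by $s\le q$. The models of [4, 5] correspond to point masses at $s=0$.

In section 2 we construct the process for a single geometric law. Each jump starts an instantaneous avalanche, governed by a two-particle collision rule.

In section 3 we construct it for all admissible $p$ and obtain the conditional probabilities for any $N$ (Theorem 1). For $\lambda\le1/2$ this includes the totally asymmetric power laws $p(d)=d^{-1-\alpha}$, with any $\alpha>0$.

In section 4 we prove that no other $p$ gives a stochastic Hamiltonian for all $N$ (Theorem 2).

In section 5 we take $\lambda=1/2$ and symmetric jumps. We find the exact law of the current $J_t$ past a tagged vacancy which initially separates a region of density $\rho$ from an empty one (Theorem 3). If $\sum_dp(d)(1-\cos d\phi)\sim D|\phi|^\alpha$ as $\phi\to0$, with $D>0$ and $1<\alpha\le2$, then

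$$\lim_{t\to\infty}\frac{\log\langle e^{\chi J_t}\rangle}{(Dt)^{1/\alpha}}=\frac{\Gamma(1-1/\alpha)}{\pi}\,{\rm Li}_{2-1/\alpha}(\omega),\qquad\omega=\frac{\rho\,(e^\chi-1)}{1-\rho}<1.\tag{5}$$

For nearest-neighbour jumps the model is the harmonic process [13]. In that case (5) is the formula of Derrida and Gerschenfeld [14], who derived it for symmetric exclusion and extended it to quadratic mobilities by macroscopic fluctuation theory. Large deviations of the harmonic process in a different regime, that of large spin, are studied in [15]. To our knowledge the family (4), its maximality, and (5) for $\alpha<2$ are new.

Section 6 contains concluding remarks.

## 2 The process with a geometric jump law

We write ${\cal L}(y,x)$ for the rate from $y$ to $x$, and let generators act on functions of $y$. The Bethe functions are then

$$\Psi_z(y)=\sum_{\sigma\in S_N}{\rm sgn}\,\sigma\;\Delta(z_{\sigma(1)},\dots,z_{\sigma(N)})\prod_iz_{\sigma(i)}^{y_i},\tag{6}$$

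where

$$\Delta(z)=\prod_{i<j}c(z_i,z_j),\qquad c(z,z')=z'-\lambda-\mu zz'.$$

Each $F=\Psi_z$ has the following property on $\mathbb Z^N$, in any two adjacent arguments:

$$F(m+1,n)-\lambda F(m,n)-\mu F(m+1,n+1)\quad\text{is antisymmetric in }m,n.\tag{7}$$

Indeed, this combination multiplies $z^mz'^n$ by $c(z',z)$, which makes $\Delta$ symmetric in $z,z'$.

The reflection $y\to(-y_N,\dots,-y_1)$ turns $\Psi_z$ into a multiple of the Bethe function with $z_j\to1/z_j$ and $\lambda\leftrightarrow\mu$. Every statement about jumps to the right therefore has a mirror image, with $q\to1/q$.

We call a radius $R$ *allowed* if it lies strictly between $1$ and $q$, or if $R=q=1$. We also write $|y|=\sum_iy_i$.

Fix $0\le s<1$ with $s\le1/q$. Let $a_m$ be the unit mass at $m$, and let $b_m$ be the geometric law on $m,m+1,\dots$ with ratio $s$, so that

$$b_m=(1-s)\,a_m+s\,b_{m+1}.\tag{8}$$

We regard $a_m$ as a particle at rest in cell $m$, and $b_m$ as a particle in flight which is about to enter that cell. For a word of $N$ such letters, $F(\text{word})$ denotes the average of $F$ over the product of these laws.

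Take two particles first. The average of an antisymmetric function over $b_m\otimes b_m$ vanishes, so (7) gives

$$F(b_{m+1}b_m)=\lambda F(b_mb_m)+\mu F(b_{m+1}b_{m+1}).$$

Insert (8), use $\lambda s^2-s+\mu=(1-s)(\mu-\lambda s)$, and divide by $(1-s)(1-\lambda s)$. With $a=a_m$ and $b=b_{m+1}$, the result is

$$F(ba)=\gamma_0F(aa)+\gamma_1F(ab)+\gamma_2F(bb),\tag{9}$$

$$\gamma_0=\frac{\lambda(1-s)}{1-\lambda s},\qquad\gamma_1=\frac{\lambda s}{1-\lambda s},\qquad\gamma_2=\frac{\mu-\lambda s}{1-\lambda s}.$$

These coefficients add up to one, and they are nonnegative because $s\le1/q$. We may therefore read (8) and (9) as random replacement rules. The use of a quadratic relation to reorder words is due to Povolotsky [8], and solvable instantaneous avalanches appear in [16].

For $N$ particles the process is defined as follows. A configuration $y$ is the word $a_{y_1}\cdots a_{y_N}$. Each letter $a_m$ turns into $b_{m+1}$ with rate one. The following steps are then carried out instantaneously, until every letter is at rest.

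1. If there is an adjacent pair $b_{m+1}a_m$, replace it by $a_ma_m$, $a_mb_{m+1}$ or $b_{m+1}b_{m+1}$, with probabilities $\gamma_0,\gamma_1,\gamma_2$.
2. If there is no such pair, replace each $b_{m+1}$ independently by $a_{m+1}$ or $b_{m+2}$, with probabilities $1-s$ and $s$. Then increase $m$ by one.

At all times the word consists of a block of letters $a_m,b_{m+1}$, with ordered resting letters of smaller index on its left and of larger index on its right. The final word is thus again a configuration. From any intermediate word, the avalanche ends within $N$ steps with probability at least $[\lambda(1-s)]^N$. Hence the number of steps has a geometric tail, uniformly in $y$.

We denote the generator by ${\cal L}^+_s$ and its mirror image by ${\cal L}^-_s$. For $s=0$ we recover the model of [4]. For $s=1/q<1$ we have $\gamma_2=0$, so a single particle flies, as in [12].

**Lemma 1.** (a) The law of the outcome does not depend on the order in which pairs are chosen in step 1.

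(b) Let $R$ be allowed and sufficiently close to $1$, depending only on $N$ and $q$. Then $\sum_x|{\cal L}^+_s(y,x)|R^{|x|}\le CR^{|y|}$, uniformly in $s$ and $y$. For $|z_j|=R$,

$${\cal L}_s^+\Psi_z=\sum_j\sum_{d\ge1}(1-s)s^{d-1}(z_j^d-1)\,\Psi_z.\tag{10}$$

**Proof.** (a) Compare the rule that always takes the leftmost pair with the rule that takes one specified pair first and the leftmost pair thereafter. Two pairs $ba$ cannot overlap, so their replacements commute. The specified replacement can therefore be postponed until that pair is the leftmost one, which happens almost surely. So the law produced by the leftmost rule is unchanged by any single preliminary replacement. Iterating proves (a).

(b) Put $F=\Psi_z$. By (8) and (9), each step preserves the mean of $F(\text{word})$. After $j$ steps,

$$|F(\text{word})|\le CR^{|y|}\max(1,R)^{Nj}.$$

This is bounded in $j$ if $R\le1$. If $R>1$, then $s\le1/q<1$ and the geometric tail is uniform in $s$. For $R$ close to $1$ it dominates $R^{Nj}$.

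This proves the stated bound. By dominated convergence it also shows that the mean final value of $F$ equals its value on the first word. If particle $i$ started the avalanche, that value is $\sum_{d\ge1}(1-s)s^{d-1}F(y+de_i)$. Subtracting $F(y)$ and summing over $i$ gives (10). ∎

## 3 The Bethe ansatz solution for an arbitrary admissible law

For admissible $p$, define the process by

$${\cal L}=\int{\cal L}^+_s\,\nu_+(ds)+\int{\cal L}^-_s\,\nu_-(ds).\tag{11}$$

Each particle thus starts right and left avalanches of ratio $s$ with rates $\nu_\pm(ds)$. The total rate is at most $N\sum_dp(d)$. By Lemma 1,

$${\cal L}\Psi_z=-\sum_j\epsilon(z_j)\,\Psi_z,\qquad\epsilon(z)=\sum_{d\ne0}p(d)(1-z^d).\tag{12}$$

To satisfy the initial condition we need a completeness relation. Relations of this kind are known [6, 9]. We include a proof because heavy tails leave little freedom in the choice of contours. Below, $\oint$ means integration over $|z_j|=R$ with measure $\prod_jdz_j/2\pi i$.

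**Lemma 2.** For allowed $R$ we have $|\Psi_z(y)/\Delta(z)|\le CR^{|y|}$ almost everywhere. For $x,y\in W_N$,

$$\oint\frac{\Psi_z(y)}{\Delta(z)}\prod_jz_j^{-x_j-1}=\delta_{x,y}.\tag{13}$$

**Proof.** Put $\tau=\sigma^{-1}$. The term $\sigma$ of $\Psi_z/\Delta$ is $\prod_iz_i^{y_{\tau(i)}}$ times the product, over $i<j$ with $\tau(i)>\tau(j)$, of

$$S_{ij}=-\frac{c(z_j,z_i)}{c(z_i,z_j)}=\frac{\mu u+\lambda v-uv}{1-\mu u-\lambda v},\qquad u=z_i,\quad v=1/z_j.$$

If $q\ne1$, then $\mu R+\lambda/R<1$. So $S_{ij}$ is an absolutely convergent power series in $u,v$, with no constant term.

The identity permutation contributes $\delta_{x,y}$. For any other, let $i$ be the smallest index moved by $\tau$, and let $j=\tau^{-1}(i)>i$. The factor $S_{ij}$ is present. In the whole product, $z_i$ occurs only in the role of $u$, and $1/z_j$ only in the role of $v$. A monomial can therefore contribute only if

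$$x_i=y_{\tau(i)}+m,\qquad x_j=y_i-n,\qquad m,n\ge0,\quad m+n\ge1.$$

Since $y_{\tau(i)}\ge y_i$, this would give $x_i>x_j$, which is impossible.

If $q=1$, the squared modulus of the denominator of $S_{ij}$ exceeds that of the numerator by

$$\tfrac12(1-|u|^2)|1-v|^2+\tfrac12(1-|v|^2)|1-u|^2.$$

Hence $|S_{ij}|\le1$ for $|u|,|v|\le1$. Multiply $u$ and $v$ in every $S_{ij}$ by a number less than one, apply the same argument, and let that number tend to one. ∎

**Theorem 1.** For every admissible $p$, every $N$ and every allowed $R$, the conditional probabilities of the process (11) are

$$P(x;t|y;0)=\oint\frac{\Psi_z(y)}{\Delta(z)}\prod_{j=1}^Nz_j^{-x_j-1}e^{-t\epsilon(z_j)}.\tag{14}$$

The right side, extended to $x\in\mathbb Z^N$, satisfies (1) and (2).

**Proof.** Take $R$ close to $1$. By Lemma 1, ${\cal L}$ is bounded in the norm $\sup_yR^{-|y|}|F(y)|$. So (12) gives

$$\sum_{x'}P(x';t|y;0)\Psi_z(x')=e^{-t\sum_j\epsilon(z_j)}\Psi_z(y),$$

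with $\sum_{x'}P(x';t|y;0)R^{|x'|}<\infty$. Applying (13) term by term yields (14). Cauchy's theorem extends it to all allowed $R$.

Equation (1) follows by differentiation. The combination in (2) multiplies the integrand by $c(z_i,z_{i+1})/z_iz_{i+1}$, which cancels the corresponding factor of $\Delta$. The integrand becomes antisymmetric in $z_i,z_{i+1}$, so its integral vanishes. ∎

As an example, for $\alpha>0$,

$$d^{-1-\alpha}=\frac1{\Gamma(1+\alpha)}\int_0^1s^{d-1}(-\log s)^\alpha\,ds.$$

This law is admissible to the right exactly when $\lambda\le1/2$, and to the left exactly when $\lambda\ge1/2$.

## 4 Hamiltonian approach

For any $p$, the eigenvalues (12) formally define a Hamiltonian $H=-{\cal L}^T$. We now show that it is stochastic only in the cases already found. The form of $\epsilon$ in (12) is no restriction, since a one-particle generator diagonalized by plane waves is translation invariant.

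**Theorem 2.** For each $N$, let ${\cal L}_N$ be a matrix on $W_N$ with nonnegative off-diagonal entries and zero row sums. Suppose that (12) holds on a torus $|z_j|=R_N$ of allowed radius, with the same $p$ for all $N$. Suppose also that $\sum_d|p(d)|R_N^d$ and $\sum_x|{\cal L}_N(y,x)|R_N^{|x|}$ are finite. Then $p$ is admissible and ${\cal L}_N$ is given by (11).

For $\lambda=1/2$ the convergence assumptions are automatic.

The proof uses one family of rates. Put $\kappa_n=1-r_n$. From (3),

$$\kappa_0=0,\qquad\kappa_n=\frac{\lambda}{1-\mu\kappa_{n-1}}=\frac{q\,r_n}{r_{n-1}}<\min(1,q).$$

**Lemma 3.** Let $N=n+1$, $y=(-m,0,\dots,0)$ and $x=(1,\dots,1)$, with $m,n\ge0$. Then

$${\cal L}^+_s(y,x)=r_n(1-s)s^m\,\Theta_n(s),\qquad\Theta_n(s)=\prod_{k=1}^n\frac{(1-s)(1-qs)}{(1-\kappa_ks)^2}.\tag{15}$$

**Proof.** Under repeated use of step 1, let $g_k$ be the probability that $b^ka$ becomes $b^{k+1}$, and $h_k$ the probability that $ba^k$ becomes $a^{k+1}$. An initial $a$ and a final $b$ never change. Conditioning on the first replacement and using Lemma 1(a), we get

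$$g_k=\gamma_2+\gamma_1g_{k-1}+\gamma_0g_{k-1}g_k,\qquad h_k=\gamma_0+\gamma_1h_{k-1}+\gamma_2h_{k-1}h_k,$$

with $g_0=h_0=0$. The identity

$$(1-\lambda s)(1-\kappa s)-\kappa(1-s)(\mu-\lambda s)=1-\mu\kappa-\lambda s$$

then gives, by induction,

$$g_k=\frac{\kappa_k}{q}\,\frac{1-qs}{1-\kappa_ks},\qquad h_k=\kappa_k\,\frac{1-s}{1-\kappa_ks}.$$

To pass from $y$ to $x$, the first particle must start the avalanche. It must then reach the state $b_1$, which has probability $s^m$. Next $b_1a_0^n$ must become $b_1^{n+1}$. Working from the left, this has probability $g_1\cdots g_n$. Finally all particles must come to rest in cell $1$. Working from the right, this has probability

$$\prod_{k=0}^n(1-s+sh_k)=\prod_{k=0}^n\frac{1-s}{1-\kappa_ks}.$$

The product of the three factors is (15). ∎

**Proof of Theorem 2.** The case $N=1$ shows that $p$ is nonnegative and summable. By Lemma 2,

$${\cal L}_N(y,x)=\sum_dp(d)I_d(y,x),\qquad I_d(y,x)=\oint\frac{\Psi_z(y)}{\Delta(z)}\prod_jz_j^{-x_j-1}\sum_j(z_j^d-1),\tag{16}$$

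and $I_d$ does not depend on the allowed radius. Thus $p$ determines ${\cal L}_N$, and it remains to prove (4). By reflection it suffices to treat $d>0$.

Apply (16) to ${\cal L}_s^\pm$ with small $s$, at the pair $y,x$ of Lemma 3. We find that $I_d(y,x)=0$ for $d<0$. For $d>0$ it is the coefficient of $s^{d-1}$ in $r_ns^m\Theta_n(s)$. Put $u_0(m)=p(m+1)$ for $m\ge0$, and let $(Tu)(m)=u(m+1)$. The inequalities ${\cal L}_N(y,x)\ge0$ become

$$\Theta_n(T)\,u_0\ge0\qquad\text{for all }n\ge0.\tag{17}$$

We apply the factors of $\Theta_n$ one at a time. Define summable sequences

$$u_l=\frac{1-\theta_lT}{1-\tilde\kappa_lT}\,u_{l-1},\tag{18}$$

where $\tilde\kappa_{2n-1}=\tilde\kappa_{2n}=\kappa_n$, $\theta_{2n-1}=\max(1,q)$ and $\theta_{2n}=\theta:=\min(1,q)$. Then (17) says that $u_{2n}\ge0$.

The numbers $\delta_l=\theta_l-\tilde\kappa_l$ are positive. Their sum diverges, because $\delta_{2n-1}\ge q-1$ if $q>1$, and $\delta_{2n-1}=r_n\ge1/(n+1)$ if $q\le1$. The differences $v_l=u_{l-1}-u_l$ satisfy

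$$(1-\tilde\kappa_lT)v_l=\delta_lTu_{l-1},\qquad(1-\theta_lT)v_l=\delta_lTu_l.\tag{19}$$

For odd $l$, the first equation gives $v_l\ge0$. For even $l$, the second gives $v_l\ge\theta^jT^jv_l$ for all $j$, and letting $j\to\infty$ we again get $v_l\ge0$. Therefore

$$u_0\ge u_1\ge u_2\ge\dots\ge0.\tag{20}$$

We claim that whenever $(u_l)$ satisfies (18) and (20), so does $u_l'=(1-\theta T)u_l$. Relation (18) is clear. Monotonicity follows from

$$u'_{l-1}-u'_l=(1-\theta T)v_l\ge(1-\theta_lT)v_l=\delta_lTu_l\ge0.$$

Moreover $v_l\ge\delta_lTu_l$, so $\sum_l\delta_lTu_l\le u_0$. Since $\sum_l\delta_l=\infty$, the decreasing sequence $Tu_l$ tends to zero pointwise. Hence $\lim u_l'=\lim u_l\ge0$, which proves the claim.

By iteration, $(1-\theta T)^ju_0\ge0$ for all $j$. Hausdorff's theorem [17] states that a sequence $u$ with $(1-T)^ju\ge0$ for all $j\ge0$ is the moment sequence of a finite positive measure on $[0,1]$. Applied to $\theta^mu_0(m)$, it gives

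$$p(d)=\int_{[0,1/\theta]}s^{d-1}\varrho(ds).$$

Since $p$ is summable, $\varrho$ is carried by $[0,1)$ and $\nu_+=\varrho/(1-s)$ is finite.

Finally let $q>1$, and consider $u_2(m)=\int s^m\Theta_1(s)\varrho(ds)$. The interval $[0,1/q]$ contributes $O(q^{-m})$, while $\Theta_1<0$ on $(1/q,1)$. Any mass on the latter interval would make $u_2(m)$ negative for large $m$. So $\nu_+$ is carried by $s\le1/q$. ∎

## 5 The current at $\lambda=1/2$

Tag a vacancy. Occupy the sites on its left independently with probability $\rho\in(0,1)$, and leave those on its right empty. The cells $m\le0$ then contain independent geometric numbers of particles, with mean $\bar n=\rho/(1-\rho)$.

To work with finite systems, we fill only the cells $-M\le m\le0$. Let $J_t^M$ be the number of particles in cells $m\ge1$ at time $t$. It is also the displacement of the tagged vacancy to the left. Define

$$w_t(k)=1-\exp\Big[-t\,\epsilon\Big(\frac{2k-i}{2k+i}\Big)\Big],\qquad B(k)=\int_0^\infty e^{ik\xi}\beta(\xi)\,d\xi,\qquad\beta(\xi)=\frac{\omega}{e^\xi-\omega}.$$

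**Theorem 3.** Let $\lambda=1/2$, and let $p$ be admissible and symmetric, with $\sum_d|d|p(d)<\infty$. As $M\to\infty$, $J^M_t$ converges in law to a variable $J_t$. For real $\chi$ with $\omega=\bar n(e^\chi-1)<1$,

$$\langle e^{\chi J_t}\rangle={\cal D}_t(\omega):=\sum_{n\ge0}\frac1{n!}\int_{\mathbb R^n}\det[B(k_i-k_j)]\prod_jw_t(k_j)\frac{dk_j}{2\pi}.\tag{21}$$

If moreover $\epsilon(e^{i\phi})\sim D|\phi|^\alpha$ as $\phi\to0$, with $D>0$ and $1<\alpha\le2$, then (5) holds.

**Proof.** Put $(2k-i)/(2k+i)=e^{i\phi}$. Then $|dk|=|d\phi|/4\sin^2(\phi/2)$, and Fejér's integral gives

$$\int\epsilon\,\frac{dk}{2\pi}=\sum_{d>0}d\,p(d).\tag{22}$$

So $w_t$ is integrable. By Hadamard's inequality, ${\cal D}_t$ is analytic for $\omega\notin[1,\infty)$ and depends continuously on $w_t\in L^1$.

*Factorial moments.* We first show that the process is consistent in the sense of [18]. Let $(UF)(y)$ be the sum of $F$ over the $N$ ways of deleting one coordinate of $y$. At $\lambda=1/2$ we have $c(z,1)=-c(1,z)=(1-z)/2$, and so

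$$\Psi_{(z_1,\dots,z_{N-1},1)}=\prod_{j<N}\frac{1-z_j}2\;U\Psi_{(z_1,\dots,z_{N-1})}.$$

Since $\epsilon(1)=0$, the operators $U$ and $e^{t{\cal L}}$ commute on Bethe functions. By Lemma 2 they commute on delta functions, and hence on all nonnegative functions. This holds for every admissible $p$.

Consequently the mean of a sum over $n$-element subsets of the particles can be computed with the $n$-particle dynamics. The $j$-th binomial moment of our geometric law is $\bar n^j$. Therefore, as $M\to\infty$,

$$\Big\langle\binom{J^M_t}{n}\Big\rangle\uparrow\bar n^nG_n,\qquad G_n=\sum_{\substack{y\in W_n\\ y_n\le0}}\ \sum_{\substack{x\in W_n\\ x_1\ge1}}P(x;t|y;0).\tag{23}$$

*Exponential tails.* Suppose for now that $\nu_\pm$ are carried by $[0,s_0]$ with $s_0<1$. The same $p$ is then admissible for $q=e^\eta$ with small $\eta>0$. Let $G_n^{(\eta)}$ be the corresponding double sum.

The number of steps in an avalanche has a geometric tail, uniformly in $y$, $s\le s_0$ and $\eta$. The step probabilities are continuous in $\eta$. Hence the inner sum in (23) is continuous in $\eta$ and is bounded by $Ce^{cy_1}$ with $c>0$. It follows that $G_n^{(\eta)}\to G_n$ as $\eta\to0$.

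For $\eta>0$ we use (14) with $R=\sqrt q>1$, and write $f=e^{-t\epsilon}$. Both sums are convergent geometric series. As in [14], we evaluate them with an identity of Tracy and Widom. It is eq. (1.7) of [7], with their $\xi_j,p,q$ replaced by $1/z_j,\mu,\lambda$:

$$\sum_\sigma\frac{{\rm sgn}\,\sigma\;\Delta(z_{\sigma(1)},\dots,z_{\sigma(n)})}{\prod_j\big(1-(z_{\sigma(1)}\cdots z_{\sigma(j)})^{-1}\big)}=\lambda^{n(n-1)/2}\,\frac{\prod_{i<j}(z_j-z_i)}{\prod_j(1-z_j^{-1})}.\tag{24}$$

The left side is the sum of $\Psi_z(y)$ over $y_n\le0$. The sum of $\prod_jz_j^{-x_j-1}$ over $x_1\ge1$ is $\prod_jz_j^{-2}\big(1-(z_j\cdots z_n)^{-1}\big)^{-1}$. Reverse the order of the variables, symmetrize the integrand, and use (24) once more. This gives

$$G_n^{(\eta)}=\frac1{n!}\oint\prod_{i\ne j}\frac{\lambda(z_j-z_i)}{c(z_i,z_j)}\prod_j\frac{f(z_j)}{(z_j-1)^2}.$$

Substitute $z=(qu-\sqrt q)/(u-\sqrt q)$ with $u=e^{i\varphi}$. This preserves the orientation of the contour, and

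$$\frac{\lambda(z'-z)}{c(z,z')}=\frac{u'-u}{u'-u/q},\qquad\frac{dz}{(z-1)^2}=-\frac{\sqrt q}{q-1}\,\frac{du}{u^2}.$$

Cauchy's determinant formula now yields, on $L^2(d\varphi/2\pi)$,

$$\sum_nq^{-n(n-1)/2}G_n^{(\eta)}\omega^n=\det(1-\omega fK),\qquad K(u,u')=\frac{q^{-1/2}}{u'-u/q}.\tag{25}$$

The operator $K$ maps $u^{l+1}$ to $q^{-l-1/2}u^l$ for $l\ge0$, and annihilates the other powers of $u$. It is a trace class weighted shift, so $\det(1-\omega K)=1$. Dividing (25) by this determinant turns it into

$$\det\Big(1+(1-f)\sum_{j\ge1}\omega^jK^j\Big),\qquad K^j(u,u')=\frac{q^{-j^2/2}\,u'^{-j}}{1-q^{-j}u/u'}.$$

Put $\varphi=\eta k$, with $|k|\le\pi/\eta$, and let $\eta\to0$. Then

$$z\to\frac{2k-i}{2k+i},\qquad\eta K^j\to\frac1{j-i(k-k')},\qquad|\eta K^j|\le\frac{\eta}{2\sinh(\eta j/2)}\le\frac1j.$$

Since $\epsilon(z)=-\sum_{d>0}p(d)z^{-d}(z^d-1)^2$, we also have $|1-f|\le C|z-1|^2\le C'/(1+k^2)$, uniformly in $\eta$. By Hadamard's inequality and dominated convergence, the Fredholm series converges locally uniformly in $|\omega|<1$. As $\sum_j\omega^j/(j-ik)=B(k)$, we conclude that

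$$\sum_nG_n\omega^n={\cal D}_t(\omega),\qquad|\omega|<1.$$

By (23) and the method of moments, $J_t^M$ converges in law, and

$$\langle\zeta^{J_t}\rangle={\cal D}_t(\bar n(\zeta-1))\tag{26}$$

for $\zeta$ near $1$. The right side is analytic in $|\zeta|<1/\rho$, so (26) holds on that whole disc.

*General tails.* Split $\nu_\pm$ at $s_0$, and write $p=p'+p''$, where $p'$ comes from $s\le s_0$. By (12) and Lemma 2, the evolution with $p$ for time $t$ is the evolution with $p'$ followed by that with $p''$, each for time $t$.

By consistency with $n=1$, the mean occupation of each cell never exceeds $\bar n$. For the same reason, right avalanches in the second evolution increase $J^M$ at mean rate at most $\bar n\sum_{d>0}d\,p''(d)$. Left avalanches decrease it at no greater rate. The second evolution therefore changes $J^M$ with probability at most $\bar nt\sum_d|d|p''(d)$. This tends to zero as $s_0\to1$, uniformly in $M$.

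By (22), the function $w_t$ for $p'$ tends in $L^1$ to that for $p$. So $\langle\zeta^{J_t^M}\rangle$ converges to the right side of (26) for $0\le\zeta\le1$. This gives convergence in law, and analyticity again extends (26) to $|\zeta|<1/\rho$. Thus (21) is proved.

*Long times.* We use the classical trace method for Szegő-type limits. Fix a real $\omega<1$, and let $B$ also denote convolution with $B(k)$ on $L^2(dk/2\pi)$. Then

$${\cal D}_t=\det(1+A),\qquad A=\sqrt{w_t}\,B\sqrt{w_t}.$$

The Fourier multiplier of $B$ is $\beta(\xi)1_{\xi>0}$. Hence $A$ is self-adjoint and of one sign, with spectrum between $0$ and $\omega/(1-\omega)>-1$.

Put $\ell=(Dt)^{1/\alpha}$ and $\psi_t(v)=\sqrt{w_t(\ell v)}$. We have $\psi_t^2\le\min(1,C|v|^{-\alpha})$, and $\psi_t^2\to w(v):=1-e^{-|v|^{-\alpha}}$ for $v\ne0$. So $\psi_t$ converges in $L^2$. Since $B(k)$ is square integrable, dominated convergence gives, in the Hilbert–Schmidt norm,

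$$\big\|[\sqrt{w_t},B]\big\|^2_{HS}=\frac{\ell}{4\pi^2}\int|B(k)|^2\,\|\psi_t-\psi_t(\cdot+k/\ell)\|_2^2\,dk=o(\ell).$$

It follows that $\|A^j-w_t^jB^j\|_{HS}=o(\sqrt\ell)$, while $\|w_t^jB^j\|_{HS}=O(\sqrt\ell)$. Taking the Hilbert–Schmidt scalar product of $A^{n-1}$ and $A$, we obtain for $n\ge2$

$${\rm Tr}\,A^n=\int w_t^n\,\frac{dk}{2\pi}\int_0^\infty\beta^n\,d\xi+o(\ell).$$

For $n=1$ this holds with no error, so the trace norm of $A$ is $O(\ell)$. Approximating $x^{-1}\log(1+x)$ uniformly by polynomials on the interval containing the spectrum, we find

$$\lim_{t\to\infty}\frac{\log{\cal D}_t(\omega)}{\ell}=\int\frac{dv}{2\pi}\int_0^\infty d\xi\,\log\big(1+w(v)\beta(\xi)\big).$$

For $|\omega|<1$ the right side equals

$$\sum_{n\ge1}\frac{\omega^n}{n^2}\int\frac{dv}{2\pi}\big(1-e^{-n|v|^{-\alpha}}\big)=\frac{\Gamma(1-1/\alpha)}\pi\sum_{n\ge1}\frac{\omega^n}{n^{2-1/\alpha}}.$$

The double integral is analytic for $\omega<1$, so (5) holds on this whole range. ∎

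For $p(d)=|d|^{-1-\alpha}$ with $1<\alpha<2$, the constant is $D=\pi/[\Gamma(1+\alpha)\sin(\pi\alpha/2)]$.

The $\chi$-derivative of the right side of (5) takes every value in $(0,\infty)$. By the Gärtner–Ellis argument, its Legendre transform is the large deviation function of $J_t/(Dt)^{1/\alpha}$ on that interval, at speed $(Dt)^{1/\alpha}$.

## 6 Discussion and Outlook

For each $0<\lambda<1$, the eigenfunctions of [4] diagonalize a cone of Markov generators labelled by two measures. No further stochastic choice of the one-particle energy exists. Every process in the cone has an explicit avalanche dynamics and the solution (14).

The authors of [4] suspected that $\lambda=1/2$ is a transition point. Theorem 2 gives one exact sense in which this is so. For $\lambda>1/2$ the rates to the right must decay at least as fast as $q^{-d}$, while for $\lambda\le1/2$ any summable power law is possible. The situation to the left is reversed, so only $\lambda=1/2$ admits heavy tails on both sides. This is a statement about the solvable dynamics, and we have not addressed their question about the stationary state on a ring.

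Two directions seem worth pursuing. First, we expect the avalanche probabilities to be limits of fused vertex weights of non-integer spin, whose positivity is studied in other settings in [19]. Such an identification should lead to inhomogeneous and multi-species versions. Second, Theorem 3 covers symmetric jumps and an empty right half-line. It remains to treat two arbitrary densities, and the long-time behaviour with heavy tails for $\lambda\ne1/2$.
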